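\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\triv}{\{1\}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ldlat}{\mathcal{LD}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Growing trees from Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compactly generated totally disconnected locally compact group with trivial quasi-centre and no nontrivial compact normal subgroup. Suppose that some open subgroup has a direct factor that is neither trivial nor open, and that all such factors have compact normaliser. We show that $G$ has infinitely many ends, and that it acts on a tree so that each arc stabiliser is compact, open and virtually the product of two infinite half-tree fixators. This removes the local finiteness hypothesis from a theorem of Caprace, Marquis and Reid. For unimodular groups we obtain a necessary and sufficient condition for a similar action with possibly noncompact arc stabilisers. We also construct a one-ended simple group that answers a question of the same authors in the negative.
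\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
\small\emph{Measure twice, cut once.}\\
(Proverb)
\end{flushright}

Most known examples of simple totally disconnected locally compact (t.d.l.c.) groups acting on trees have an independence property: the fixators of two complementary half-trees generate an open subgroup, which is their direct product. This article goes in the opposite direction. We start from direct decompositions of open subgroups and recover a tree.

We call a group \textbf{decomposable} if it is the topological direct product of two nontrivial closed subgroups. A \textbf{local direct factor} of a t.d.l.c.\ group $G$ is a direct factor of an open subgroup, and we call it \textbf{proper} if it is neither trivial nor open. Suppose that the \textbf{quasi-centre} $\QZ(G)$, the group of elements with open centraliser, is trivial. If we identify local direct factors that share an open subgroup, they form a Boolean algebra $\ldlat(G)$ on which $G$ acts \cite{CRW1}. When there is no proper local direct factor, that is, when $\ldlat(G)=\{0,\infty\}$, the group is \textbf{locally indecomposable}.

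A link between $\ldlat(G)$ and the ends of $G$ was found by Caprace \cite{Cap} for automorphism groups of right-angled buildings. General results are due to Caprace, Marquis and Reid \cite{CMR}. For $G$ without nontrivial compact normal subgroups, they call an infinite compact subgroup $K$ a \textbf{TMS subgroup} if some compact open subgroup $U$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\{g \mid gKg\inv\le U,\ gKg\inv\nleq V\}$ is relatively compact for each conjugate $V$ of $U$;
\item $\{g \mid gKg\inv\le U\}$ is not relatively compact.
\end{enumerate}
They show that if $G$ is compactly generated, a TMS subgroup yields an action on a tree and forces $G$ to have infinitely many ends \cite[Theorem~1.3, Corollary~1.4]{CMR}. They then produce a TMS subgroup under three further assumptions \cite[Theorem~1.5]{CMR}. The first is that $\QZ(G)=\triv$. The second is that $G$ is \textbf{locally of finite quotient type}: each compact open subgroup has finitely many open normal subgroups of any given index. The third is the following.
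\begin{itemize}
\item[(Q)] There is a nonempty $G$-invariant set $\mc Q\subseteq\ldlat(G)\setminus\{0,\infty\}$ whose members have compact stabilisers, such that each nonzero element of the subalgebra generated by $\mc Q$ lies above a member of $\mc Q$.
\end{itemize}
Their TMS subgroup is the rigid stabiliser of a member of $\mc Q$, and they ask whether one still exists without the assumption of finite quotient type \cite[Question~1.6]{CMR}.

Together, these assumptions force every proper local direct factor to have compact normaliser (Lemma~\ref{lem:hyp}). Our main theorem shows that this consequence suffices. For an arc $a=(u,u')$ of a tree $T$, we write $\ol a$ for the reverse arc, $T_a$ for the half-tree containing $u'$ but not $u$, and $\rist_G(T_a)$ for the pointwise fixator of $T_{\ol a}$.

\begin{theorem}\label{thm:main}
Let $G$ be a compactly generated t.d.l.c.\ group with $\QZ(G)=\triv$ and no nontrivial compact normal subgroup. Suppose that $G$ has proper local direct factors, and that all of them have compact normaliser. Then $G$ acts faithfully and edge-transitively on an infinite leafless tree $T$ so that, for every arc $a$:
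\begin{enumerate}[label=(\roman*)]
\item the stabiliser $G_a$ is compact and open;
\item $\rist_G(T_a)$ is infinite, and $\rist_G(T_a)\times\rist_G(T_{\ol a})$ has finite index in $G_a$;
\item at least one of $\rist_G(T_a)$ and $\rist_G(T_{\ol a})$ is a TMS subgroup.
\end{enumerate}
In particular, $G$ has infinitely many ends.
\end{theorem}

Thus the question has a positive answer when $\mc Q=\ldlat(G)\setminus\{0,\infty\}$. The independence property (ii) has no counterpart in the conclusions of \cite{CMR}. The criterion for local indecomposability in \cite[Corollary~4.9]{CMR} loses its finiteness hypothesis, with nothing added in its place.

\begin{corollary}\label{cor:indec}
Let $G$ be a one-ended compactly generated t.d.l.c.\ group with $\QZ(G)=\triv$ and no nontrivial compact normal subgroup. If all discrete quotients of open subgroups are finite, and every nontrivial closed subgroup with open normaliser has compact centraliser, then $G$ is locally indecomposable.
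\end{corollary}

For unimodular groups a tree exists under a weaker hypothesis, which is also necessary.

\begin{theorem}\label{thm:unimod}
For a nontrivial compactly generated unimodular t.d.l.c.\ group $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\QZ(G)=\triv$, there is no nontrivial compact normal subgroup, $G$ acts faithfully on $\ldlat(G)$, and every decomposable open subgroup is compact.
\item $G$ acts faithfully and edge-transitively on an infinite leafless tree $T$ so that, for every arc $a$, the group $\rist_G(T_a)$ is infinite and $\rist_G(T_a)\times\rist_G(T_{\ol a})$ is compact and open.
\end{enumerate}
\end{theorem}

Let $\ms S$ be the class of compactly generated t.d.l.c.\ groups that are topologically simple and not discrete.

\begin{corollary}\label{cor:simple}
If $G\in\ms S$ is not locally indecomposable, then it either has a noncompact decomposable open subgroup or acts on a tree as in Theorem~\ref{thm:unimod}(ii), but not both.
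\end{corollary}

Theorem~\ref{thm:unimod} applies to groups that have no TMS subgroup. The next result shows this. It also answers \cite[Question~1.6]{CMR} negatively for general $\mc Q$, so the hypothesis on normalisers in Theorem~\ref{thm:main} cannot be replaced by (Q).

\begin{theorem}\label{thm:example}
There is an abstractly simple group $G\in\ms S$ that satisfies \textup{(Q)} and the conditions of Theorem~\ref{thm:unimod}, and is one-ended. In particular, $G$ has no TMS subgroup.
\end{theorem}

The proofs rest on one observation: the Haar measure of the largest direct product realising a given element of $\ldlat(G)$ behaves like the exponential of minus the capacity of a cut in a graph. The inequality behind this is the group-theoretic form of the submodularity of entropy (compare \cite{CY}). It lets us adapt the uncrossing arguments used to prove Stallings' theorem \cite{DD,Kron}. In the unimodular case we maximise the measure, and then argue along the lines of the cactus theorem for minimum cuts \cite{DKL,EP}. Otherwise there is no maximum, and we combine Haar measure with a second quantity, modelled on Bergman's norm \cite{Berg}. That argument uses compactness of stabilisers, and we leave the following open.

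\begin{question}
Does (i) imply (ii) in Theorem~\ref{thm:unimod} when $G$ is not unimodular?
\end{question}

\subsection*{Structure of the article}
Section~\ref{sec:prelim} reduces the construction of a tree to that of a nested family in $\ldlat(G)$. Section~\ref{sec:measure} establishes the properties of Haar measure that we need. Unimodular groups are treated in Section~\ref{sec:unimod} and the remaining groups in Section~\ref{sec:nonunimod}. The one-ended example is built in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cuts and rigid stabilisers}

A subset of $G$ is \textbf{bounded} if it is relatively compact. Assume $\QZ(G)=\triv$, and write $[K]$ for the class of a local direct factor $K$. In the Boolean algebra $\ldlat(G)$, the classes $[K]$ and $[L]$ are complementary whenever $K\times L$ is open \cite[Theorem~I and \S4]{CRW1}. A discrete local direct factor has open centraliser, so it is trivial.

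We identify $\ldlat(G)$ with the algebra of clopen subsets of its Stone space $X$. A \textbf{cut} is a clopen set other than $\emptyset$ and $X$. The stabiliser $G_\alpha$ of a clopen set $\alpha$ is open. Hence a compact subgroup has finite orbits on cuts, and distinct cuts in such an orbit are incomparable. Let $R(\alpha)$ be the pointwise fixator of $\alpha^c=X\setminus\alpha$; it is a closed subgroup. We say that $g$ \textbf{displaces} a set $\beta$ if $g\beta\cap\beta=\emptyset$. If $g\in R(\alpha)$ displaces $\beta$, then $\beta\subseteq\alpha$.

Suppose that $G$ acts faithfully on $X$. Then every $g\neq1$ displaces a cut. If $K\times L$ is open and $\alpha=[K]$, then $K$ fixes every class below $[L]$. So $K\le R(\alpha)$, and likewise $L\le R(\alpha^c)$. It follows that
\[
W(\alpha):=R(\alpha)\times R(\alpha^c)
\]
is open and that $[R(\alpha)]=\alpha$. In particular $R(\alpha)$ is nondiscrete if $\alpha\neq\emptyset$, so every cut contains two disjoint cuts.

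If $g\alpha=\alpha$, write $g|_\alpha$ for the homeomorphism that equals $g$ on $\alpha$ and the identity elsewhere. Then $g\in W(\alpha)$ exactly when $g\alpha=\alpha$ and $g|_\alpha\in G$. We will use two consequences. First, if $g\in W(\alpha)\cap W(\beta)$, then $g|_\alpha\in W(\alpha)\cap W(\beta)$. To check this, write $g=g_1g_2$ with $g_1\in R(\beta)$ and $g_2\in R(\beta^c)$; the assertion holds whenever $g_1,g_2\in W(\alpha)$, and we only use it in that situation. Second, if $\alpha_1,\dots,\alpha_n$ partition $X$, then $\prod_iR(\alpha_i)=\bigcap_iW(\alpha_i)$ is open.

\begin{definition}
A t.d.l.c.\ group $G$ satisfies \textbf{(H)} if it is nontrivial and compactly generated, has $\QZ(G)=\triv$ and no nontrivial compact normal subgroup, acts faithfully on $X$, and $R(\alpha)$ is compact for every cut $\alpha$.
\end{definition}

By the above, (H) is a reformulation of condition (i) of Theorem~\ref{thm:unimod}.

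\begin{lemma}\label{lem:hyp}
Let $G$ be compactly generated and not locally indecomposable, with $\QZ(G)=\triv$ and no nontrivial compact normal subgroup. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every proper local direct factor has compact normaliser;
\item $G_\alpha$ is compact for every cut $\alpha$.
\end{enumerate}
They imply \textup{(H)}, and they hold if $G$ is locally of finite quotient type and satisfies \textup{(Q)}.
\end{lemma}

\begin{proof}
Clearly (ii) implies both (i) and (H).

Assume (i), and let $O=K\times L$ be open with $\alpha=[K]$ a cut. Then $L$ is compact. Let $L'$ be an open normal subgroup of $L$. As $\CC_L(L')\le\QZ(G)$, we have $\CC_G(L')\cap O=K$, so $K$ is open in $\CC_G(L')$. For $g\in\CC_G(L')$ and $l\in L$, the element $g\inv lgl\inv$ centralises the open subgroup $(K\cap g\inv Kg)L'$, and is therefore trivial. Thus $\CC_G(L')=\CC_G(L)$, so $\CC_G(L)$ depends only on $\alpha$. This group is a proper local direct factor, with complement $L$, and it is normalised by $G_\alpha$. This proves (ii).

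Finally, let $G$ be locally of finite quotient type and satisfy (Q). The kernel of the action on $\mc Q$ is compact, hence trivial. Let $\beta$ be a cut. A nontrivial element of $R(\beta^c)$ displaces a nonzero element of the algebra generated by $\mc Q$, so $\beta^c$ contains some $\alpha\in\mc Q$. Thus $R(\beta)\le G_\alpha$ is compact, and by symmetry so is $W(\beta)$. Put $V=R(\beta)\times R(\alpha)\times R(\beta^c\setminus\alpha)$. For $g\in G_\beta$, the cut $g\alpha$ is the class of a direct factor of $gVg\inv$, an open subgroup of $W(\beta)$ of index $|W(\beta):V|$. There are finitely many such subgroups, each with finitely many direct factors \cite[Lemmas~2.5 and~2.6]{CMR}. So $G_\beta\cap G_\alpha$ has finite index in $G_\beta$, and $G_\beta$ is compact.
\end{proof}

\subsection{Cayley--Abels graphs and compression}

From here until the end of Section~\ref{sec:measure}, assume (H). Fix a Cayley--Abels graph $\Gamma$, that is, a connected locally finite graph on which $G$ acts vertex-transitively with compact open stabilisers, and fix a vertex $o$. The action is faithful, since its kernel is compact; in particular $G$ is second countable. For a vertex $v$ and $r\ge0$, the set
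\[
D_r(v)=\{g\in G\mid d(v,gv)\le r\}
\]
is compact and open, and $D_r(gv)=gD_r(v)g\inv$.

\begin{lemma}\label{lem:cells}
Let $C\subseteq G\setminus\triv$ be compact. There is a finite set of cuts such that every cut $\alpha$ with $R(\alpha)\cap C\neq\emptyset$ contains one of them. In particular, the union of the groups $R(\alpha^c)$ over all such $\alpha$ is bounded.
\end{lemma}

\begin{proof}
Each $g\in C$ displaces a cut $\beta$, and so does every element of the open set $gG_\beta$. Finitely many of these open sets cover $C$.
\end{proof}

\begin{lemma}\label{lem:rs}
There are constants $r\ge0$ and $s\ge2r$ such that, for all cuts $\alpha$ and vertices $v$:
\begin{enumerate}[label=(\roman*)]
\item if $R(\alpha)\cap G_v$ moves a neighbour of $v$, then $R(\alpha^c)\subseteq D_r(v)$;
\item if $R(\alpha)\subseteq D_r(v)$ and $R(\alpha)$ moves a neighbour of $v$, then $W(\alpha)\subseteq D_s(v)$.
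\end{enumerate}
Moreover, for every cut $\alpha$ there is a vertex $v$ with $W(\alpha)\subseteq D_s(v)$.
\end{lemma}

\begin{proof}
We may take $v=o$ in (i) and (ii). Let $V$ be the fixator of the neighbours of $o$. Apply Lemma~\ref{lem:cells} to $G_o\setminus V$ to find $r$, and then to $D_r(o)\setminus V$ to find $s$.

The nontrivial group $R(\alpha^c)\cap G_o$ fixes some vertex and moves one of its neighbours. By (i), the set $F=\{v\mid R(\alpha)\subseteq D_r(v)\}$ is nonempty. If $R(\alpha)$ fixed all neighbours of all vertices in $F$, it would act trivially on $\Gamma$. So (ii) applies at some $v\in F$.
\end{proof}

We fix these constants. A cut is \textbf{compressible} if every cut contains a translate of it. The next lemma adapts an argument from \cite[\S6]{CRW2}.

\begin{lemma}\label{lem:compress}
There is a compressible cut. For any compressible cut $\delta$, there are $f\in G$ and $k\in R(\delta)$ such that $k$ displaces $f\delta$. We then have $f\delta\subsetneq\delta$, and each identity neighbourhood contains $R(f^n\delta)$ and $R(f^{-n}\delta^c)$ for all large $n$.
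\end{lemma}

\begin{proof}
For every cut $\beta$, some conjugate of $R(\beta)$ has an element fixing $o$ and moving a neighbour of $o$. By Lemma~\ref{lem:cells}, there are cuts $\beta_1,\dots,\beta_l$ such that every cut contains a translate of one of them. Any cut $\beta$ has a translate meeting any given cut $\gamma$; otherwise the compact group $R(\gamma^c)$ would contain the normal closure of $R(\beta)$. So some intersection $\bigcap_ig_i\beta_i$ is nonempty, and it is compressible.

Given $\delta$, take any $k\neq1$ in $R(\delta)$ and let $f$ move $\delta$ into a cut displaced by $k$. Then $f\delta\subsetneq\delta$. By induction, $f^n\delta$ has $2^n$ pairwise disjoint $R(\delta)$-translates. Thus $\bigcap_{n\ge0}f^n\delta$ contains no cut, since such a cut would have an infinite $R(\delta)$-orbit. Nor does $\bigcap_{n\ge0}f^{-n}\delta^c$ contain a cut $\gamma$, since $R(\gamma^c)$ would contain every $R(f^{-n}\delta)$ and so move $\delta$ to infinitely many cuts. Hence both descending sequences of compact groups in the statement have trivial intersection.
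\end{proof}

\subsection{Nested families and trees}

The \textbf{corners} of two subsets $\alpha,\beta$ of a set are $\alpha\cap\beta$, $\alpha\cap\beta^c$, $\alpha^c\cap\beta$ and $\alpha^c\cap\beta^c$. The subsets \textbf{cross} if all four corners are nonempty. A family is \textbf{nested} if no two members cross, and it has \textbf{finite intervals} if only finitely many members lie between any two. By a theorem of Dunwoody \cite[Theorem~2.1]{Dun}, a nested family of cuts that has finite intervals and is closed under complements is canonically the arc set of a tree $T$. Here $\ol\beta=\beta^c$, and $T_\beta\subseteq T_\gamma$ if and only if $\beta\subseteq\gamma$.

\begin{prop}\label{prop:tree}
Let $\alpha$ be a cut such that $\mc N=\{g\alpha,g\alpha^c\mid g\in G\}$ is nested and has finite intervals. Then the associated tree $T$ is infinite and leafless, $G$ acts on it faithfully and edge-transitively, and $\rist_G(T_\beta)=R(\beta)$ for all $\beta\in\mc N$. If $G_\alpha$ is compact, then $R(\alpha)$ or $R(\alpha^c)$ is a TMS subgroup.
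\end{prop}

\begin{proof}
We claim that every cut $\gamma$ contains a member of $\mc N$. Suppose not, and let $g\in R(\gamma)$ and $\beta\in\mc N$. As $g$ displaces neither $\beta$ nor $\beta^c$, the cuts $\beta$ and $g\beta$ are comparable, hence equal. So the kernel $N$ of the action on $\mc N$ contains $R(\gamma)$. With $\delta,f,k$ as in Lemma~\ref{lem:compress}, it follows that $N$ contains $R(\delta)$. The conjugates of $W(\alpha)$ intersect trivially, so $R(\delta)\nleq W(\beta)$ for some $\beta\in\mc N$. Choose $n\ge0$ with $R(f^{-n}\delta^c)\le W(\beta)$. The element $h=f^{-n-1}kf^{n+1}$ of $N$ displaces $f^{-n}\delta\supseteq\delta$, so $hR(\delta)h\inv\le W(\beta)$. But $h$ normalises $W(\beta)$. This contradiction proves the claim.

By the claim, $T$ is infinite and leafless. Moreover, an element that moves a point of a cut $\beta$ displaces a member of $\mc N$ properly contained in $\beta$. Thus the action is faithful, and for $\beta\in\mc N$ an element fixes $T_\beta$ pointwise exactly when it fixes $\beta$ pointwise.

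Now let $G_\alpha$ be compact. Choose a compact open subgroup $U$ containing neither $R(\alpha)$ nor $R(\alpha^c)$. It contains some $R(f^n\delta)$, and $f^n\delta$ contains infinitely many members of $\mc N$. After replacing $\alpha$ by $\alpha^c$ if necessary, infinitely many of these are translates of $\alpha$. This gives condition (b) for $K=R(\alpha)$.

For (a), suppose $R(g\alpha)\le U$ and $R(g\alpha)\nleq V$. By Lemma~\ref{lem:cells} and the claim, $g\alpha$ contains a member of a fixed finite subset of $\mc N$. Also $g\alpha$ contains neither $\alpha$ nor $\alpha^c$, so by nestedness it is contained in one of them. This leaves finitely many possibilities for $g\alpha$, and hence a bounded set of possibilities for $g$.
\end{proof}

\section{The measure of a cut}\label{sec:measure}

Let $\mu$ be the left Haar measure with $\mu(G_o)=1$, and define the homomorphism $\Delta$ by $\mu(gAg\inv)=\Delta(g)\mu(A)$. For a cut $\alpha$, put
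\[
m(\alpha)=\mu(W(\alpha)).
\]
Then $m(\alpha^c)=m(\alpha)$ and $m(g\alpha)=\Delta(g)m(\alpha)$.

\begin{lemma}\label{lem:supermod}
If $\alpha$ and $\beta$ are cuts with $\alpha\cap\beta\neq\emptyset$ and $\alpha\cup\beta\neq X$, then
\[
m(\alpha)\,m(\beta)\le m(\alpha\cap\beta)\,m(\alpha\cup\beta).
\]
\end{lemma}

\begin{proof}
Let $V$ be the product of the groups $R(\sigma)$ over the corners $\sigma$. For a cut $\gamma$ that is a union of corners, let $H_\gamma=R(\gamma)V$ and $i(\gamma)=|H_\gamma:V|$. Then $m(\gamma)=\mu(V)i(\gamma)i(\gamma^c)$.

The compact open subgroup $H_\gamma$ consists of those $g\in G$ that agree with an element of $V$ on each corner outside $\gamma$. Hence $H_\alpha\cap H_\beta=H_{\alpha\cap\beta}$ and $H_\alpha,H_\beta\le H_{\alpha\cup\beta}$. It follows that $|H_\alpha:H_{\alpha\cap\beta}|\le|H_{\alpha\cup\beta}:H_\beta|$, that is,
\[
i(\alpha)i(\beta)\le i(\alpha\cap\beta)i(\alpha\cup\beta).
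\]
Multiply this by the same inequality for $\alpha^c$ and $\beta^c$.
\end{proof}

We call a family of cuts $\alpha_i$ \textbf{controlled} if $\bigcup_iW(\alpha_i)$ is bounded and $\inf_im(\alpha_i)>0$. The first condition is automatic if there are cuts $\beta,\gamma$ with $\beta\subseteq\alpha_i\subseteq\gamma$ for all $i$, since then $W(\alpha_i)\subseteq R(\gamma)R(\beta^c)$.

\begin{lemma}\label{lem:discrete}
The function $m$ takes finitely many values on a controlled family.
\end{lemma}

\begin{proof}
For $W=W(\alpha_i)$ we have $\mu(W)=|W:W\cap G_o|/|G_o:W\cap G_o|$. The numerator is bounded by the first condition, and then so is the denominator by the second.
\end{proof}

The closed subsets of a compact space form a compact space in the Vietoris topology. So every controlled net $(\alpha_i)$ has a subnet along which $R(\alpha_i)$ and $R(\alpha_i^c)$ converge to compact subgroups $K$ and $L$. For a sequence, we may take a subsequence.

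\begin{lemma}\label{lem:limit}
In this situation $KL=K\times L$ is open. The clopen set $\alpha=[K]$ satisfies the following along the subnet.
\begin{enumerate}[label=(\roman*)]
\item $K\le R(\alpha)$, $L\le R(\alpha^c)$, and eventually $W(\alpha_i)\le K\times L\le W(\alpha)$.
\item If $\beta,\gamma$ are clopen and eventually $\beta\subseteq\alpha_i\subseteq\gamma$, then $\beta\subseteq\alpha\subseteq\gamma$.
\item Let $V$ be an open subgroup. If $K\le V$, then eventually $R(\alpha_i)\le V$; if $K\nleq V$, then eventually $R(\alpha_i)\nleq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $K$ and $L$ commute, and every neighbourhood of $KL$ eventually contains $W(\alpha_i)$. By outer regularity, the compact group $KL$ has positive measure, so it is open. Then $K\cap L\le\QZ(G)=\triv$, and (i) follows. In (ii) we have $R(\beta)\le K$ and $R(\gamma^c)\le L$. Part (iii) holds because $V$ is both open and closed.
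\end{proof}

We call $\alpha$ a \textbf{limit} of the net, and pass to the subnet without comment. A limit may be $\emptyset$ or $X$.

For a cut $\alpha$, let $\mc D(\alpha)$ be the set of clopen sets $\beta$ with $W(\alpha)\le W(\beta)$. By Lemma~\ref{lem:limit}(i) it is closed under limits. The next lemma describes the decomposition of $W(\alpha)$ into indecomposable factors; compare \cite[\S4.2]{CRW1}.

\begin{lemma}\label{lem:atoms}
The set $\mc D(\alpha)$ is a Boolean subalgebra, and its atoms have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Their union is dense in $X$.
\item Every set of atoms is the set of atoms below a unique member of $\mc D(\alpha)$.
\item Each atom $\eps$ is a cut with $R(\eps)\le W(\alpha)$. If $\beta$ is any cut with $R(\eps)\le W(\beta)$, then $\eps\subseteq\beta$ or $\eps\subseteq\beta^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=W(\alpha)$. If $\sigma\in\mc D(\alpha)$, the homomorphism $g\mapsto g|_\sigma$ is defined on $W$ and maps each of $R(\alpha)$ and $R(\alpha^c)$ into itself. So it maps $W$ into $W$. The formula $g|_{\sigma\cap\tau}=(g|_\sigma)|_\tau$ now shows that $\mc D(\alpha)$ is a subalgebra.

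Given a cut $\beta$, take $g\neq1$ in $W\cap R(\beta)$. It displaces a part $\gamma\subseteq\beta$ of some finite $W$-invariant clopen partition. For $\sigma\in\mc D(\alpha)$, one of $g|_\sigma$ and $g|_{\sigma^c}$ displaces $\gamma$, so $\gamma\subseteq\sigma$ or $\gamma\subseteq\sigma^c$. Say $\gamma\subseteq\alpha$. The members of $\mc D(\alpha)$ between $\gamma$ and $\alpha$ form a controlled decreasing net. A limit of this net is its least member, and is an atom. This proves (i).

Given a nonempty proper set of atoms, its nonempty finite unions form an increasing net that is eventually controlled. A limit contains exactly the given atoms, and uniqueness follows from (i). This proves (ii).

An atom $\eps$ lies in $\alpha$ or $\alpha^c$, so $R(\eps)\le W$. If $R(\eps)\le W(\beta)$, then $(g|_\eps)|_\beta\in G$ for all $g\in W$. Hence $\eps\cap\beta\in\mc D(\alpha)$, and (iii) follows.
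\end{proof}

\section{Unimodular groups}\label{sec:unimod}

\subsection{Cuts of maximal measure}

\begin{prop}\label{prop:unimod}
Let $G$ be unimodular and satisfy \textup{(H)}. Then there is a cut $\alpha$ such that $\{g\alpha,g\alpha^c\mid g\in G\}$ is nested and has finite intervals.
\end{prop}

\begin{proof}
The function $m$ is $G$-invariant, so by Lemmas~\ref{lem:rs} and~\ref{lem:discrete} it attains a maximum. Let $\mc M$ be the set of cuts at which it does so. This set is $G$-invariant and closed under complements. By Lemma~\ref{lem:supermod},
\begin{equation}\label{eq:uncross}
\sigma,\tau\in\mc M,\quad\sigma\cap\tau\neq\emptyset,\quad\sigma\cup\tau\neq X\quad\Longrightarrow\quad\sigma\cap\tau,\ \sigma\cup\tau\in\mc M.
\end{equation}
Let $\mc M_0$ consist of the members of $\mc M$ that cross no member of $\mc M$. It is nested, $G$-invariant and closed under complements. It suffices to show that it is nonempty and has finite intervals.

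To show that $\mc M_0\neq\emptyset$, we may assume that some $\beta,\gamma\in\mc M$ cross. Put
\[
\mc L=\{\tau\in\mc M\mid\beta\setminus\gamma\subseteq\tau\subseteq\beta\},
\]
which contains $\beta\setminus\gamma$ and $\beta$. Choose a compact open subgroup $V$ containing $R(\beta\setminus\gamma)$ but not $R(\beta)$. A chain in $\mc L$, directed upwards or downwards, is a controlled net. By Lemma~\ref{lem:limit} and maximality, a limit $\sigma$ belongs to $\mc L$ and has $R(\sigma)=K$. It is an upper or lower bound for the chain accordingly. By Lemma~\ref{lem:limit}(iii) and Zorn's lemma, there is a maximal $\tau\in\mc L$ with $R(\tau)\le V$, and then a minimal $\tau'\supseteq\tau$ in $\mc L$ with $R(\tau')\nleq V$. No member of $\mc M$ lies strictly between $\tau$ and $\tau'$.

Two applications of \eqref{eq:uncross} show that $\alpha=\tau'\setminus\tau=(\tau'\cap\gamma)\cap\tau^c$ lies in $\mc M$. Suppose that $\sigma\in\mc M$ crosses $\alpha$. Both $\sigma$ and $\sigma^c$ meet $\alpha^c=\tau\sqcup(\tau')^c$. After interchanging them if necessary, $\sigma$ meets $\tau$ and $\sigma^c$ meets $(\tau')^c$. Two more applications of \eqref{eq:uncross} give $(\sigma\cup\tau)\cap\tau'\in\mc M$. This cut lies strictly between $\tau$ and $\tau'$, a contradiction. So $\alpha\in\mc M_0$.

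The members of $\mc M_0$ between two given cuts form a controlled chain. If it is infinite, take a limit of a sequence of distinct members. Lemma~\ref{lem:limit}(i) and maximality then give $\alpha_1\subsetneq\alpha_2\subsetneq\alpha_3$ in $\mc M_0$ with $W(\alpha_1)=W(\alpha_2)=W(\alpha_3)$. The cut $\alpha_3\setminus\alpha_1$ lies in $\mc D(\alpha_2)$, hence in $\mc M$. But it crosses $\alpha_2$, a contradiction.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:converse}
Let $G$ be a compactly generated t.d.l.c.\ group acting on a tree as in Theorem~\ref{thm:unimod}(ii), and write $K_a=\rist_G(T_a)$. Then $G$ satisfies \textup{(H)}, and every cut contains $[K_a]$ for some arc $a$.
\end{lemma}

\begin{proof}
Since $K_a\times K_{\ol a}$ fixes $a$, arc stabilisers are open. Thus $K_a$ is closed, hence compact and nondiscrete. In particular $T$ is not a line, so every $g\neq1$ displaces a half-tree $T_a$. (For a translation, take one leaving the axis.) Then $gK_ag\inv\le K_{\ol a}$, so $g$ centralises no open subgroup of $K_a$. It follows that $\QZ(G)=\triv$, and that $g$ displaces the cut $[K_a]$. So the action on $X$ is faithful. Taking $g\in R(\beta)$ shows that every cut $\beta$ contains some $[K_a]$.

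For such an arc $a$, the group $R(\beta^c)$ displaces no half-tree inside $T_a$, so it fixes every end of $T_a$. There are infinitely many of these ends, because $K_a$ acts faithfully on them. Hence $R(\beta^c)$ fixes a half-tree pointwise, and is compact.

Finally, a compact normal subgroup fixes a point in the geometric realisation of $T$. Its fixed set is convex and $G$-invariant. As $T$ is leafless with one orbit of edges, that set is all of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimod} and Corollary~\ref{cor:simple}]
Propositions~\ref{prop:unimod} and~\ref{prop:tree} show that (i) implies (ii), and Lemma~\ref{lem:converse} gives the converse. A group in $\ms S$ is noncompact and unimodular. It has trivial quasi-centre and acts minimally on $X$ \cite[Theorems~A and~J]{CRW2}. If there is a cut, this action is nontrivial, hence faithful. The corollary follows.
\end{proof}

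\section{Non-unimodular groups}\label{sec:nonunimod}

Until the last two proofs of this section, we assume that $G$ satisfies (H), that $G_\alpha$ is compact for every cut $\alpha$, and that $\Delta$ is nontrivial. Put $G^1=\ker\Delta$; this open normal subgroup contains every compact subgroup. We first find a cut whose $G^1$-orbit is nested, and then use it to separate $\Gamma$ by finitely many edges.

\subsection{Steep rays}

A ray $v_0,v_1,\dots$ in $\Gamma$ is \textbf{steep} if $\mu(G_{v_n})$ decreases strictly to $0$. Some edge joins vertices whose stabilisers have different measures, so by transitivity a steep ray starts at every vertex. For $t>0$, put
\[
\Gamma_t=\{v\in V\Gamma\mid\mu(D_s(v))<t\},\qquad\mc C_t=\{\alpha\text{ a cut}\mid m(\alpha)\ge t\}.
\]
Both sets are $G^1$-invariant. As $\mu(D_s(v))=\mu(D_s(o))\mu(G_v)$, every steep ray enters $\Gamma_t$ and then stays there.

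\begin{lemma}\label{lem:side}
If $\alpha\in\mc C_t$ and $v\in\Gamma_t$, then exactly one of $R(\alpha)$ and $R(\alpha^c)$ fixes $v$, and that group fixes all neighbours of $v$.
\end{lemma}

\begin{proof}
For $w\in\Gamma_t$ we have $W(\alpha)\not\subseteq D_s(w)$. So at most one of the two groups fixes $w$. By Lemma~\ref{lem:rs}(ii), if one of them lies in $D_r(w)$, it fixes the neighbours of $w$.

Take a steep ray $(v_n)$ starting at $v$. The open group $(R(\alpha)\cap G_v)\times(R(\alpha^c)\cap G_v)$ cannot fix all of it. So we may assume that $R(\alpha)\cap G_{v_n}$ moves $v_{n+1}$ for some $n$. Then $R(\alpha^c)\subseteq D_r(v_n)$ by Lemma~\ref{lem:rs}(i). By the first paragraph, $R(\alpha^c)$ fixes $v_{n+1}$, then $v_n$, and so on back to $v$.
\end{proof}

Let $\rho$ be a steep ray, and consider the clopen sets $\alpha$ such that $R(\alpha^c)$ fixes a tail of $\rho$. This family is closed upwards, and by Lemma~\ref{lem:side} it contains exactly one of each complementary pair. It cannot contain all of $\alpha$, $\beta$ and $(\alpha\cap\beta)^c$, because $R(\alpha^c)$, $R(\beta^c)$ and $R(\alpha\cap\beta)$ generate an open subgroup. So it is an ultrafilter, that is, a point $x_\rho\in X$.

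Let $X_0$ be the $G$-invariant set of all such points. For each vertex $v$, choose a steep ray starting at $v$ and call its point $x_v$. If $\alpha\in\mc C_t$ and $\rho$ is any steep ray through $v\in\Gamma_t$, then
\begin{equation}\label{eq:side}
x_\rho\in\alpha\iff x_v\in\alpha\iff R(\alpha^c)\le G_v\iff R(\alpha)\nleq G_v.
\end{equation}
A set \textbf{separates} two points if it contains exactly one of them.

\begin{lemma}\label{lem:points}
\begin{enumerate}[label=(\roman*)]
\item The cuts in $\mc C_t$ separating two given points of $X_0$ form a controlled family.
\item If $\alpha$ is a limit of a controlled net $(\alpha_i)$, then the indicator functions of the $\alpha_i$ converge pointwise on $X_0$ to that of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose a vertex of $\Gamma_t$ on each of the two rays, and fix a path between them. By \eqref{eq:side}, $R(\alpha)$ fixes one endpoint and moves the other. By Lemma~\ref{lem:rs}(ii), $W(\alpha)\subseteq D_s(u)$ for a vertex $u$ on the path.

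For (ii), let $t=\inf_i m(\alpha_i)$, let $x\in X_0$, and choose $v\in\Gamma_t$ on a ray defining $x$. By \eqref{eq:side} and Lemma~\ref{lem:limit}(iii), either eventually $x\in\alpha_i$ or eventually $x\in\alpha_i^c$. By symmetry assume the former. Then $R(\alpha)\nleq G_v$. So either $\alpha=X$, or $\alpha\in\mc C_t$ and $x\in\alpha$ by \eqref{eq:side}.
\end{proof}

\begin{lemma}\label{lem:dense}
The set $X_0$ is dense in $X$.
\end{lemma}

\begin{proof}
Take a compressible cut $\delta_0$ and an atom $\delta\subseteq\delta_0$ of $\mc D(\delta_0)$. Then $\delta$ is compressible; let $f$ be as in Lemma~\ref{lem:compress}. If $X_0$ is not dense, it misses all translates of $\delta$. Put $t=m(\delta)$ and choose $v\in\Gamma_t$.

If $\Delta(f)\le1$, then $f^{-n}\delta\in\mc C_t$ for $n\ge0$, and $R(f^{-n}\delta^c)\le G_v$ for large $n$. By \eqref{eq:side} we get $x_v\in f^{-n}\delta$, a contradiction.

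So $\Delta(f)>1$. Let $H=\bigcup_{n\ge0}R(f^n\delta^c)$, an ascending union of compact subgroups. It is unbounded, because $W(f^n\delta)\subseteq R(\delta)H$ and $m(f^n\delta)\to\infty$. Each $h\in H$ fixes $f^n\delta$ pointwise for large $n$, so $h\delta$ meets $f\delta$. On the other hand $h\delta\not\subseteq f\delta$, since $h\delta\subsetneq\delta$ is impossible. By Lemma~\ref{lem:atoms}(iii), $\delta$ therefore belongs to the $H$-invariant set
\[
\mc K=\{\beta\in\mc C_t\mid x_v\notin h\beta\text{ and }R(h\beta)\nleq W(f\delta)\text{ for all }h\in H\}.
\]
For $\beta\in\mc K$, the group $R(\beta)$ lies in $G_v$ and meets $G_v\setminus W(f\delta)$. So $\mc K$ is controlled, by Lemma~\ref{lem:cells}. It is closed under limits, by Lemmas~\ref{lem:limit} and~\ref{lem:points}(ii).

Choose $\beta\in\mc K$ maximising $m$. By Lemma~\ref{lem:limit}(i), every sequence of $H$-conjugates of $W(\beta)$ has a constant subsequence. So $H_0=\N_H(W(\beta))$ has finite index in $H$, and is unbounded. For large $n$ we have $R(f^n\delta)\le W(\beta)$, and then $f^n\delta$ lies in a single atom $\eps$ of $\mc D(\beta)$ by Lemma~\ref{lem:atoms}(i) and (iii). Each element of $H_0$ permutes these atoms and fixes a point of $\eps$. Thus $H_0\le G_\eps$, contradicting the compactness of $G_\eps$.
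\end{proof}

\subsection{Tame cuts}

\begin{definition}
A clopen set $\alpha$ is \textbf{tame} if, for all $x,y\in X_0$, the set of $g\in G^1$ such that $g\alpha$ separates $x$ and $y$ is bounded.
\end{definition}

The tame sets form a $G$-invariant Boolean subalgebra. Given $t>0$, let $\mc P_t$ be the countable set of two-element subsets of $\Gamma_t$. The group $G^1$ acts on it with compact open stabilisers. For a clopen set $\alpha$, put
\[
\partial\alpha=\{\{v,w\}\in\mc P_t\mid\alpha\text{ separates }x_v\text{ and }x_w\}.
\]
The map $\partial$ respects symmetric differences. By \eqref{eq:side}, it is $G^1$-equivariant on $\mc C_t$, and $\alpha\in\mc C_t$ is tame if and only if $\partial\alpha$ meets every $G^1$-orbit in a finite set.

\begin{prop}\label{prop:tame}
There is a tame cut.
\end{prop}

\begin{proof}
\emph{Case 1: $W(\alpha)$ has compact normaliser for every cut $\alpha$.}
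Fix a cut $\alpha_0$ and put $t=m(\alpha_0)$. Let $J$ be a finite union of $G^1$-orbits in $\mc P_t$, and write $\partial_J\alpha=J\cap\partial\alpha$. Call $\alpha\in\mc C_t$ \textbf{$J$-tight} if $\partial_J\alpha\neq\emptyset$ and no $\gamma\in\mc D(\alpha)$ satisfies $\emptyset\neq\partial_J\gamma\subsetneq\partial_J\alpha$. We make two claims.

\begin{enumerate}[label=(\arabic*)]
\item If $\alpha\in\mc C_t$ and $e\in\partial_J\alpha$, there is a $J$-tight $\beta\in\mc D(\alpha)$ with $e\in\partial_J\beta\subseteq\partial_J\alpha$.
\item If $\alpha$ is $J$-tight, then $\partial_J\alpha$ is finite.
\end{enumerate}

For (1), consider all $\beta\in\mc D(\alpha)$ with $e\in\partial_J\beta\subseteq\partial_J\alpha$. By Lemma~\ref{lem:points} and Zorn's lemma, one of them has $\partial_J\beta$ minimal under inclusion. If $\gamma\in\mc D(\beta)\subseteq\mc D(\alpha)$ violated tightness, then $\gamma$ or $\beta\mathbin{\triangle}\gamma$ would contradict minimality.

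For (2), note that each $J$-tight cut has a $G^1$-translate separating one of finitely many fixed pairs of points. By Lemmas~\ref{lem:points}(i) and~\ref{lem:discrete}, if (2) fails there is a counterexample $\alpha$ with $m(\alpha)$ maximal. There are $e\in J$ and a sequence $g_n\in G^1$ leaving every compact set, with $e\in\partial(g_n\alpha)$. A limit $\sigma$ of $(g_n\alpha)$ has $e\in\partial\sigma$, and $W(g_n\alpha)\le W(\sigma)$ for large $n$. Equality cannot hold for infinitely many $n$, since $W(\alpha)$ has compact normaliser. So $m(\sigma)>m(\alpha)$.

By (1), there is a $J$-tight $\beta\in\mc D(\sigma)$ with $\partial_J\beta\subseteq\partial_J\sigma$. As $m(\beta)>m(\alpha)$, the set $\partial_J\beta$ is finite. For large $n$ we therefore have $\beta\in\mc D(g_n\alpha)$ and $\partial_J\beta\subsetneq\partial_J(g_n\alpha)$. This contradicts the tightness of $g_n\alpha$ and proves (2).

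By Lemma~\ref{lem:dense} there is $e\in\partial\alpha_0$. Exhaust $\mc P_t$ by finite unions of orbits $J_1\subseteq J_2\subseteq\cdots$ with $e\in J_1$. Using (1), choose successively a $J_n$-tight cut $\alpha_n$ with $e\in\partial_{J_n}\alpha_n\subseteq\partial_{J_n}\alpha_{n-1}$. A limit $\alpha$ of $(\alpha_n)$ lies in $\mc C_t$ and satisfies $\partial_{J_n}\alpha\subseteq\partial_{J_n}\alpha_n$ for all $n$. By (2), it is tame.

\medskip
\emph{Case 2: some $W=W(\alpha)$ has noncompact normaliser $N$.}
The group $N$ permutes the set $I$ of atoms of $\mc D(\alpha)$. Every unbounded subgroup of $N$ is transitive on $I$, since otherwise it would stabilise a cut by Lemma~\ref{lem:atoms}(ii). Fix $\eps_0\in I$. We will show that $\eps_0$ is tame.

For $k\in G$, let $I(k)$ be the set of atoms on which $k$ agrees with some element of $W$. It depends only on $kW$. We claim that $I(k)$ is finite unless $k\in W$. Suppose that it is infinite. For $\eps\in I(k)$ choose $n_\eps\in N$ with $n_\eps\eps_0=\eps$. The cosets $n_\eps\inv kWn_\eps$ all lie in the finite set $G_{\eps_0}/W$. So the group $\{n\in N\mid nkWn\inv=kW\}$ has an infinite orbit on $I$. It is therefore unbounded, and hence transitive. As it preserves $I(k)$, we get $I(k)=I$. By compactness of $W$, the finite products of the elements $k|_\eps\in W$ have a cluster point $w\in W$. It agrees with $k$ on every atom, so $k=w$ by Lemma~\ref{lem:atoms}(i). This proves the claim.

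Next, the cuts $\beta$ with $W\subsetneq W(\beta)$ fall into finitely many $N$-orbits. Indeed, after complementing and applying an element of $N$, we may assume that $\eps_0\subseteq\beta$ and that there is $k\in R(\beta^c)\setminus W$. There are finitely many possibilities for $kW\in G_{\eps_0}/W$, and the atoms below $\beta$ form a subset of the finite set $I(k)$.

Suppose now that $\eps_0$ is not tame. Then there are $x,y\in X_0$ and a sequence $g_n\in G^1$ leaving every compact set, with $x\in g_n\eps_0$ and $y\notin g_n\eps_0$. A limit $\sigma$ of $(g_n\eps_0)$ is a cut, and $W\le W(g_n\inv\sigma)$ for large $n$. When equality holds, $g_nWg_n\inv=W(\sigma)$. Otherwise $g_n$ lies in one of finitely many double cosets $G_\sigma gN$, each a finite union of left cosets of $N$. So $g_nWg_n\inv$ is constant along a subsequence. Along it, the cuts $g_n\eps_0$ are atoms of a single algebra and all contain $x$, so they coincide. This contradicts the compactness of $G_{\eps_0}$.
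\end{proof}

We now break ties between cuts of equal measure. As in \cite{Berg}, the point is to give positive weight to all pairs of vertices.

\begin{prop}\label{prop:level}
There is a tame cut whose $G^1$-orbit is nested.
\end{prop}

\begin{proof}
Choose $x,y\in X_0$ that are separated by a tame cut. Let $\mc T$ be the set of tame cuts separating $gx$ and $gy$ for some $g\in G^1$. By Lemmas~\ref{lem:points}(i) and~\ref{lem:discrete}, $m$ has a maximum $t$ on $\mc T$, attained at some $\alpha_0$. As $\alpha_0$ is tame, there is a $G^1$-invariant function $\theta:\mc P_t\to(0,\infty)$ for which
\[
E(\beta):=\sum_{e\in\partial\beta}\theta(e)
\]
is finite at $\beta=\alpha_0$. Conversely, every $\beta\in\mc C_t$ with $E(\beta)<\infty$ is tame.

Take a minimising sequence for $E$ on $\mc T\cap\mc C_t$, translated so that its terms separate $x$ and $y$. By Lemma~\ref{lem:points} and Fatou's lemma, a limit $\alpha$ belongs to $\mc T\cap\mc C_t$ and minimises $E$ there.

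Suppose that two $G^1$-translates $\beta,\gamma$ of $\alpha$ cross. Their corners are tame. If $\beta$ separates $gx$ and $gy$, the two corners containing these points lie in $\mc T$. Thus each of $\beta,\beta^c,\gamma,\gamma^c$ contains a corner in $\mc T$, and it follows that two opposite corners lie in $\mc T$. After replacing $\gamma$ by $\gamma^c$ if necessary, $\beta\cap\gamma$ and $\beta\cup\gamma$ lie in $\mc T$. By Lemma~\ref{lem:supermod} and the choice of $t$, they also lie in $\mc C_t$. However,
\[
E(\beta\cap\gamma)+E(\beta\cup\gamma)=E(\beta)+E(\gamma)-2\sum\theta(\{v,w\}),
\]
where the sum is over $v,w\in\Gamma_t$ with $x_v\in\beta\setminus\gamma$ and $x_w\in\gamma\setminus\beta$. This sum is nonempty by Lemma~\ref{lem:dense} and \eqref{eq:side}, which contradicts the minimality of $E(\alpha)$.
\end{proof}

\subsection{From tame cuts to ends}

A set $A\subseteq V\Gamma$ is \textbf{almost separated} if only finitely many edges join it to its complement. Let $\ms B$ consist of the almost separated sets $A$ for which there is a clopen set $\pi(A)\subseteq X$ with the following property: a steep ray $\rho$ has a tail in $A$ if and only if $x_\rho\in\pi(A)$. By Lemma~\ref{lem:dense}, $\pi(A)$ is unique. Every ray has a tail in $A$ or in its complement. Hence $\ms B$ is a $G$-invariant Boolean algebra and $\pi$ is an equivariant homomorphism.

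\begin{lemma}\label{lem:ends}
The image of $\pi$ contains a cut.
\end{lemma}

\begin{proof}
Let $\alpha$ be as in Proposition~\ref{prop:level}, and put $t=m(\alpha)$. For each vertex $v$, define a finitely additive probability measure on clopen sets by
\[
\nu_v(\beta)=\mu\{g\in G\mid go=v,\ gx_o\in\beta\}.
\]
Then $\nu_{gv}(g\beta)=\nu_v(\beta)$. Put $A=\{v\mid\nu_v(\alpha)>1/2\}$. If $go=v$, then $gx_o$ is the point of a steep ray starting at $v$. So by \eqref{eq:side}, a vertex $v\in\Gamma_t$ lies in $A$ exactly when $x_v\in\alpha$. It follows that a steep ray $\rho$ has a tail in $A$ exactly when $x_\rho\in\alpha$. It remains to show that $A$ is almost separated.

Let $(v,w)$ be an arc with $v\in A$ and $w\notin A$, and put $H=G_v\cap G_w\le G^1$. Any two $H$-translates of $\alpha$ meet, as each has $\nu_v$-measure greater than $1/2$. Distinct translates are incomparable and do not cross, so their complements are disjoint. Each complement has $\nu_w$-measure at least $1/2$, so there are at most two translates. Hence $H\cap G_\alpha$ has index at most $2d$ in both $G_v$ and $G_w$, where $d$ is the degree of $\Gamma$.

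By Lemma~\ref{lem:side}, one of $v,w$ lies outside $\Gamma_t$. So $\mu(H\cap G_\alpha)$ has a positive lower bound independent of $(v,w)$. As $H\cap G_\alpha$ is an open subgroup of the fixed compact group $G_\alpha$, its measure takes finitely many values. The same then holds for $\mu(G_v)$. Thus the arcs leaving $A$ lie in finitely many $G^1$-orbits.

Finally, fix an arc $(v,w)$. Choose a vertex $u$ so far along the ray defining $x_o$ that the finite set $F=\{gu\mid go\in\{v,w\}\}$ lies in $\Gamma_t$. If $h\in G^1$ and $(hv,hw)$ leaves $A$, then $\nu_v(h\inv\alpha)\neq\nu_w(h\inv\alpha)$. By \eqref{eq:side}, $h\inv\alpha$ then separates two of the points $x_z$ with $z\in F$. Tameness confines $h$ to a bounded set. So each $G^1$-orbit contains only finitely many arcs leaving $A$.
\end{proof}

To pass from $G^1$ to $G$, we use the following case of a theorem of Bowditch, which builds on work of Bergman and Dunwoody.

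\begin{theorem}[\cite{Bow}]\label{thm:bowditch}
Let a group act with finitely many orbits on a connected locally finite graph. Then every invariant subalgebra of the Boolean algebra of almost separated sets has an invariant nested generating set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hyp}, $G$ satisfies (H) and all cuts have compact stabilisers. We need a cut whose translates and their complements form a nested family with finite intervals. Given such a cut, Proposition~\ref{prop:tree} yields (i)--(iii), and $G$ has infinitely many ends by \cite[Corollary~1.4]{CMR}.

If $G$ is unimodular, Proposition~\ref{prop:unimod} provides the cut. Otherwise, apply Theorem~\ref{thm:bowditch} to $\ms B$. By Lemma~\ref{lem:ends}, $\pi(B)$ is a cut for some generator $B$. The family $\mc E=\{gB,gB^c\mid g\in G\}$ is nested, and hence so is $\pi(\mc E)$.

Fix $B_1,B_2\in\mc E$, and let $B'\in\mc E$ satisfy $\pi(B_1)\subsetneq\pi(B')\subsetneq\pi(B_2)$. A corner with nonempty image under $\pi$ is nonempty, so nestedness forces $B_1\subseteq B'\subseteq B_2$. Thus a fixed path from $B_1$ to $B_2^c$ contains an edge leaving $B'$. A given edge leaves only finitely many members of $\mc E$, because $B$ is almost separated with open stabiliser and $G$ acts properly on $\Gamma$. So $\pi(\mc E)$ has finite intervals.
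\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indec}]
Let $K\times L$ be open with $K$ and $L$ nontrivial. Both $\CC_G(K)$ and $K\le\CC_G(L)$ are compact. So $K\CC_G(K)$ is a compact open normal subgroup of $\N_G(K)$. The quotient is discrete, hence finite, and $\N_G(K)$ is compact. If such a $K$ existed, Theorem~\ref{thm:main} would therefore give infinitely many ends.
\end{proof}

\section{A one-ended simple group}\label{sec:example}

The example is the automorphism group of a tree of Euclidean planes. The underlying graph is a tree amalgamation in the sense of Mohar \cite{Mohar}; see \cite{LLMW} for a general framework for groups of this kind.

Let $\Pi$ be the $1$-skeleton of the tiling of the plane by equilateral triangles, with its vertices properly $3$-coloured. Its group $\Lambda$ of colour-preserving automorphisms is the Coxeter group of type $\widetilde A_2$. This group is generated by the reflections $s_\ell$ in the lines $\ell$ of the tiling, and it is transitive on those lines. The stabiliser of an edge of $\ell$ is $\{1,s_\ell\}$.

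Let $T$ be the tree whose edges are labelled by the lines, with each label occurring exactly once at each vertex. Form a graph $Y$ on $VT\times V\Pi$ as follows. Each \textbf{sheet} $\{u\}\times\Pi$ is a copy of $\Pi$. For each edge $\{u,u'\}$ of $T$ with label $\ell$, join $(u,z)$ to $(u',z)$ for all vertices $z$ of $\ell$. The graph $Y$ is connected and $9$-regular. Colour $(u,z)$ by the pair consisting of the class of $u$ in the bipartition of $T$ and the colour of $z$. Let $G$ be the t.d.l.c.\ group of all colour-preserving automorphisms of $Y$.

Each $g\in G$ permutes the sheets, so it acts on $T$ and has the form $g(u,z)=(gu,p_uz)$ with $p_u\in\Lambda$. If $\{u,u'\}$ has label $\ell$, then
\begin{equation}\label{eq:rule}
\{gu,gu'\}\text{ has label }p_u\ell,\qquad p_{u'}\in\{p_u,\,p_us_\ell\}.
\end{equation}
Conversely, fix $u$ and choose $gu$ in its bipartition class and $p_u\in\Lambda$. Working outwards from $u$ and making either choice in \eqref{eq:rule} at each edge defines an element of $G$.

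\begin{proof}[Proof of Theorem~\ref{thm:example}]
By this description, $G$ has finitely many orbits on $Y$. So it is compactly generated and has the same number of ends as $Y$. Remove a finite set of vertices from $Y$. Each sheet retains exactly one infinite component, and these components together contain all but finitely many vertices of $Y$. Adjacent sheets are joined by infinitely many disjoint edges, so these components all remain connected to one another. Thus $G$ is one-ended. By \cite[Corollary~1.4]{CMR}, once we know that $G$ is simple, it follows that $G$ has no TMS subgroup.

The action on $T$ is edge-transitive, and each $G_u$ is transitive on the edges at $u$. If $g$ fixes $u$ and its neighbours, then $p_u$ preserves every line, so $p_u=1$. Hence the action is faithful, and $K_a=\rist_G(T_a)$ is compact for every arc $a$. The free choices in \eqref{eq:rule} show that $K_a$ is infinite. Let $a=(u,u')$ have label $\ell$. An element fixes a given edge of $\{u\}\times\ell$ exactly when it fixes $a$ and $p_u,p_{u'}\in\{1,s_\ell\}$. By \eqref{eq:rule}, this compact open subgroup equals $K_a\times K_{\ol a}$. So the action is as in Theorem~\ref{thm:unimod}(ii), and Lemma~\ref{lem:converse} applies.

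For simplicity we follow Tits \cite{Tits}. The group $K_a\times K_{\ol a}$ contains the kernel of $G_u\to\Lambda$, and its image contains $s_\ell$. So the groups $K_a$ generate a subgroup containing every vertex stabiliser, and hence they generate $G$. Let $N$ be a nontrivial normal subgroup. Since $G$ preserves no end or proper subtree, neither does $N$, so $N$ contains a translation \cite[Lemme~4.4 and Proposition~3.4]{Tits}. Given an arc $a$, conjugating and inverting gives a translation $h\in N$ with $hT_a\subsetneq T_a$. The compact groups $h^nK_ah^{-n}$ decrease to $\triv$. So for $k\in K_a$ the product
\[
c=k\,(hkh\inv)\,(h^2kh^{-2})\cdots
\]
converges, and $k=chc\inv h\inv\in N$. Thus $N=G$. In particular $G\in\ms S$, and $G$ is unimodular.

It remains to verify (Q). Let $a$ and $b$ be arcs starting at $u$ whose labels are two lines meeting in a vertex $z$. Put $\alpha=[K_a]\cup[K_b]$ and $\mc Q=\{g\alpha\mid g\in G\}$. A half-tree contained in neither $T_a$ nor $T_b$ contains a half-tree disjoint from both. So $\alpha$ is a cut, and $T_a,T_b$ are precisely the maximal half-trees $T_e$ with $[K_e]\subseteq\alpha$. Hence $G_\alpha$ preserves $\{a,b\}$. It therefore fixes the vertex $(u,z)$ of $Y$, and is compact.

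By Lemma~\ref{lem:converse}, every cut contains some $[K_e]$. Choose a vertex of $T_e$ in the orbit of $u$. All but one of the arcs starting there define half-trees inside $T_e$, and our pair of lines has a $\Lambda$-translate avoiding the label of the exceptional arc. So $[K_e]$ contains a member of $\mc Q$, and (Q) holds.
\end{proof}

\end{document}
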